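\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\del}{\partial}

\begin{document}

\title{Tight branched covers via lifted Reeb flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Etnyre and Ghrist showed that Hofer's dynamical criteria for tightness can be applied to covers branched over locally integrable Reeb orbits. We give a short proof. One explicit correction to the pulled-back form makes it contact without moving any flow line, so the cover inherits the dynamical hypotheses from the base. We also reprove their two companion theorems, removing the assumption of structural stability from one of them.
\end{abstract}

\maketitle

\section{Tightness and Reeb dynamics}

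The standard facts of contact topology used below can all be found in \cite{Gei08}.

Throughout, $M$ is a closed 3-manifold. A {\em contact form} on $M$ is a smooth 1-form $\alpha$ with $\alpha\wedge d\alpha$ nowhere zero, and its kernel $\xi$ is a {\em contact structure}. We orient $M$ by $\alpha\wedge d\alpha$. The structure is {\em overtwisted} if some embedded disk is tangent to $\xi$ along its boundary, and {\em tight} otherwise. Overtwisted structures are classified by homotopy data \cite{Eli89}. Tightness is more delicate, and cutting and pasting easily destroys it.

Branched covers illustrate the problem. Gonzalo \cite{Gon87} lifted contact structures to covers branched over transverse links, and Geiges \cite{Gei97} extended the construction to all dimensions; see also \cite{ON07}. The lift of a tight structure need not be tight. The main result of Etnyre and Ghrist \cite[Theorem 3.1]{EG99} gives dynamical conditions under which it is. Their proof first makes the contact form symmetric near the branch link, and it does so in two ways. In one case the form is perturbed, and the new closed orbits must be controlled. In the other, the symmetry is deduced from first-order equations along invariant tori.

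We observe that the form need not be symmetric at all. The symmetry of the vector field, which is the hypothesis, already allows the flow to be lifted, and a formula then gives a contact form with the lifted flow lines. This proves the theorem with no normal form for $\alpha$, no perturbation of the dynamics and no division into cases. It uses the same two tightness criteria as \cite{EG99}.

The paper is arranged as follows. We finish this section by stating those criteria. In \S 2 we dispose of the surgery theorem of \cite{EG99} by an elementary argument. The main theorem is proved in \S 3.2, independently of \S 2. In \S 3.3 we branch over arbitrary closed orbits, which covers the remaining theorem of \cite{EG99}.

\subsection{Closed orbits and overtwisted disks}

The {\em Reeb field} $X$ of $\alpha$ is defined by $\alpha(X)=1$ and $\iota_Xd\alpha=0$. We allow closed orbits of $X$ to be multiply covered. A closed orbit is {\em degenerate} if its linearized return map has the eigenvalue $1$, and {\em hyperbolic} if that map has no eigenvalue on the unit circle. It has {\em finite order} if its class in $\pi_1(M)$ does. These three properties are unchanged when $X$ is multiplied by a positive function.

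\begin{thm}[Hofer \cite{Hof93}]\label{thm:H}
If $\ker\lambda$ is an overtwisted contact structure on a closed 3-manifold, then the Reeb field of $\lambda$ has a contractible closed orbit. Moreover, there is a constant $C$ such that, for every smooth function $g>0$, the Reeb field of $g\lambda$ has a contractible closed orbit of period at most $C\|g\|_{C^1}$.
\end{thm}

The period bound is the energy estimate in Hofer's proof. The orbit arises by bubbling from holomorphic disks with boundary on an overtwisted disk $D$. Its period is at most the supremum of their energies, which Stokes' theorem bounds by $\int_D|d(g\lambda)|$. See \cite[\S 1.4]{dPN26} for a recent discussion. We need the bound only in \S 3.3.

\begin{thm}[Hofer, Wysocki and Zehnder \cite{HWZ96}; see also \cite{HK99}]\label{thm:HWZ}
If $\ker\lambda$ is an overtwisted contact structure on a closed 3-manifold and the Reeb field of $\lambda$ has no degenerate closed orbit, then it has a hyperbolic closed orbit of finite order.
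\end{thm}

\section{Tight surgery on the unknot}

Let $\xi_0$ be the standard contact structure on $S^3\subset\mathbb{C}^2$, and let $\gamma=\{z_1=0\}$. The following is \cite[Theorem 2.2]{EG99}. The proof below combines standard facts, and we claim no novelty for it.

\begin{thm}\label{thm:surgery}
For any coprime integers $p,q$ there is a tubular neighborhood $N$ of the unknot $\gamma$ such that $\xi_0|_{S^3\setminus N}$ extends to a tight contact structure on the manifold $L$ obtained by $p/q$ surgery on $N$.
\end{thm}

\begin{proof}
The exterior of $\gamma$ is a solid torus whose core $\gamma'=\{z_2=0\}$ is transverse to $\xi_0$. Thus $\gamma'$ is a core of a genus one splitting of $L$.

If $p\neq0$, the oriented manifold $L$ is the quotient of $S^3$ by a free diagonal unitary action of $\Z/p$, with $\gamma'$ the image of a coordinate circle. The structure $\xi_0$ descends to this quotient. If $p=0$, then $L=S^1\times S^2$ is the quotient of $\R^3\setminus\{0\}$ by $(x,y,z)\mapsto(2x,2y,4z)$, with $\gamma'$ the image of the positive $z$-axis. The structure $\ker(dz+x\,dy-y\,dx)$ descends to this quotient.

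Either way we obtain a positive contact structure on $L$ transverse to $\gamma'$. It is tight, since an overtwisted disk would lift to the standard $S^3$ or $\R^3$, contrary to Bennequin's theorem \cite{Ben83}. By the neighborhood theorem for transverse knots \cite[\S 2.5]{Gei08}, an isotopy makes it agree with $\xi_0$ on a thin tube around $\gamma'$. Take $N$ to be the closure of the complement of this tube in $S^3$.
\end{proof}

\section{Tight branched covers}

\subsection{Local models}

Let $\gamma\subset M$ be a link. A {\em branched cover} $\tilde M$ over $\gamma$ is obtained from a finite cover of the exterior of $\gamma$ by filling each boundary torus with a solid torus whose meridian covers a meridian of $\gamma$. We write $\tilde\gamma$ for the union of the new cores.

Let $N=D^2\times S^1$ be a tubular neighborhood of a component of $\gamma$, with any coordinates $(z,\phi)$, where $z=x+iy=\rho e^{i\theta}$. Every finite-index subgroup of $\Z^2$ has a basis $(m,0),(k,l)$ with $m,l\geq1$. So each solid torus $\tilde N$ lying over $N$ has coordinates in which the projection acts on the angles by $(\theta,\phi)\mapsto(m\theta+k\phi,l\phi)$. We are free to choose how it acts on the radius, and we use two models:
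\begin{align}
P(\rho,\theta,\phi)&=(\rho^m,\;m\theta+k\phi,\;l\phi),\label{eq:P}\\
Q(\rho,\theta,\phi)&=(\rho,\;m\theta+k\phi,\;l\phi).\label{eq:Q}
\end{align}
For $P$ we scale the disks to have radius $1$. This map is smooth, being $(z,\phi)\mapsto(z^me^{ik\phi},l\phi)$. The map $Q$ is continuous and has bounded derivative off the core. Both are local diffeomorphisms off the core, and both describe the same filling $\tilde M$. We use the same letters for the resulting projections $\tilde M\to M$.

\subsection{Branching over integrable orbits}

Following \cite{EG99}, we call an embedded closed orbit of $X$ {\em locally integrable} if it is the core of a solid torus $N$ with coordinates in which
\begin{equation}\label{eq:X}
X=a(\rho)\,\del_\theta+b(\rho)\,\del_\phi .
\end{equation}
Since $X$ is smooth, $a$ and $b$ extend to smooth even functions, and so they are smooth functions of $\rho^2$ \cite{Whi43}. Here is the main theorem.

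\begin{thm}[Etnyre and Ghrist {\cite[Theorem 3.1]{EG99}}]\label{thm:main}
Let $\alpha$ be a contact form on $M$ whose Reeb field $X$ satisfies one of the following:
\begin{enumerate}
\item no closed orbit has finite order;
\item no closed orbit is degenerate, and no hyperbolic closed orbit has finite order.
\end{enumerate}
Let $\gamma$ be a link of locally integrable orbits. Then every branched cover $\tilde M$ over $\gamma$ carries a contact form $\lambda$ with tight kernel which equals the lift of $\alpha$ outside an arbitrarily small neighborhood of $\tilde\gamma$.
\end{thm}

\begin{proof}
Around each component of $\gamma$, take $N$ as in \eqref{eq:X}, as thin as desired and with $b\neq0$ on $N$. The meridian disks are then transverse to $X$, so $d\alpha$ is an area form on them. Reversing $\phi$ or $\theta$ if necessary, we have $b>0$ and $d\alpha(\del_x,\del_y)>0$. We use the smooth projection $P$.

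{\em The flow.} The field $X$ lifts to a smooth field $Y$ on all of $\tilde M$. Indeed, on each $\tilde N$ the lift is
\[
Y=\frac{b(\rho^m)}{l}\,\big(w\,\del_\theta+\del_\phi\big),
\qquad
w=\frac1m\left(l\,\frac{a(\rho^m)}{b(\rho^m)}-k\right),
\]
and $w$ is a smooth function of $\rho^2$. Since $dP(Y)=X$, the smooth form $\beta=P^*\alpha$ satisfies $\beta(Y)=1$ and $\iota_Yd\beta=0$. It is contact away from $\tilde\gamma$.

{\em The form.} Choose a smooth function $F(\rho)$ equal to $\rho^2$ near $0$ and to $0$ for $\rho\geq\frac12$. On each $\tilde N$ put
\begin{equation}\label{eq:sigma}
\sigma=F\,d\theta+\left(\int_\rho^1 w(s)F'(s)\,ds\right)d\phi .
\end{equation}
Near the core, the first term is $x\,dy-y\,dx$ and the integral is a smooth function of $\rho^2$. For $\rho\geq\frac12$ both terms vanish. So $\sigma$ extends by zero to a smooth form on $\tilde M$. We have
\[
d\sigma=dF\wedge(d\theta-w\,d\phi),
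\]
and both factors annihilate $Y$. Hence $\lambda=\beta+\epsilon\sigma$ satisfies $\iota_Yd\lambda=0$ for every $\epsilon$. On $\tilde N$ it follows that
\[
(\lambda\wedge d\lambda)(Y,\del_x,\del_y)
=\big(1+\epsilon\,\sigma(Y)\big)\left(d\beta(\del_x,\del_y)+\epsilon\,\frac{F'}{\rho}\right).
\]
The map $P$ sends meridian disks to meridian disks with Jacobian $m^2\rho^{2m-2}$, so $d\beta(\del_x,\del_y)$ is nonnegative, and positive off the core. Near the core, $F'/\rho=2$. By compactness, both factors on the right are positive for small $\epsilon>0$. Thus $\lambda$ is a contact form on $\tilde M$, and its Reeb field is the positive multiple $Y/\lambda(Y)$ of $Y$.

{\em Tightness.} If $c$ is a closed orbit of $Y$, then $P\circ c$ is a closed orbit of $X$, and it has finite order if $c$ does. If $c$ misses $\tilde\gamma$, then $P$ is a local diffeomorphism along $c$, and the two linearized return maps are conjugate. If $c$ runs $n$ times around a core, they are the rotations through $2\pi n\,w(0)$ and $2\pi n\,(m\,w(0)+k)$, so the second is the $m$th power of the first. Therefore $P\circ c$ is degenerate whenever $c$ is degenerate, and hyperbolic whenever $c$ is hyperbolic. So the Reeb field of $\lambda$ inherits (1) or (2) from $X$, and $\ker\lambda$ is tight by Theorem~\ref{thm:H} or Theorem~\ref{thm:HWZ}, respectively.
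\end{proof}

\begin{remark}
Adding $\epsilon F\,d\theta$ to $\beta$ is the usual way to make the pull-back contact \cite{Gon87,Gei97,ON07}, and it appears in \cite[\S 3.3]{EG99}. On its own, that term changes the direction of the Reeb field and can create degenerate orbits. Forms $h_1(\rho)\,d\theta+h_2(\rho)\,d\phi$ are likewise a classical tool \cite{Mar71}. Our contribution is the choice of the second term in \eqref{eq:sigma}, which restores the direction exactly. This is possible because the coefficient of $d\phi$, unlike that of $d\theta$, need not vanish on the core.
\end{remark}

\begin{ex}[lens spaces]
The Reeb field of an irrational ellipsoid in $\mathbb{C}^2$ has two embedded closed orbits, which form a Hopf link. They are locally integrable, and the return maps of all their iterates are irrational rotations. So (2) holds, and the branched covers of the Hopf link receive tight structures.
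\end{ex}

\subsection{Branching over arbitrary orbits}

Without integrability, the flow need not lift smoothly. We now use the projection $Q$, for which the contact planes lift smoothly and the form lifts with one continuous derivative. That is enough for Theorem~\ref{thm:H}. The next result is \cite[Theorem 3.4]{EG99} without its assumption that the flow is structurally stable.

\begin{thm}\label{thm:general}
Let $\alpha$ be a contact form on $M$ whose Reeb field $X$ has no closed orbit of finite order, and let $\gamma$ be any link of closed orbits. Then every branched cover $\tilde M$ over $\gamma$ carries a contact form $\lambda$ with tight kernel which equals the lift of $\alpha$ outside an arbitrarily small neighborhood of $\tilde\gamma$.
\end{thm}

\begin{proof}
Each component of $\gamma$ is a transverse knot, so it has arbitrarily thin neighborhoods $N$ on which $\alpha=f\,(d\phi+\rho^2d\theta)$ with $f>0$ \cite[\S 2.5]{Gei08}. Along the core,
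\[
0=\iota_{\del_\phi}d\alpha=-f_x\,dx-f_y\,dy .
\]
Hence $f=f(0,\phi)+h$, where $h=O(\rho^2)$ and $dh=O(\rho)$. As $Q$ preserves $\rho$ and has bounded derivative, the same estimates hold for $h\circ Q$. So $f\circ Q$ is $C^1$ on $\tilde N$. Off the core,
\[
Q^*\alpha=(f\circ Q)\,\mu,\qquad \mu=(l+k\rho^2)\,d\phi+m\rho^2d\theta .
\]
The form $\mu$ is smooth on all of $\tilde N$, and it is contact because $\mu\wedge d\mu=2lm\,dx\wedge dy\wedge d\phi$. Replace $f\circ Q$ by a smooth positive function that agrees with it near $\del\tilde N$. This gives a smooth contact form $\lambda$ on $\tilde M$, equal to $Q^*\alpha$ outside the solid tori. Moreover, $Q^*\alpha$ extends over $\tilde\gamma$ as $g\lambda$, where $g>0$ is $C^1$.

The Reeb field $Y$ of $g\lambda$ is continuous and nowhere zero, and off $\tilde\gamma$ it is the lift of $X$. No orbit of $X$ enters or leaves $\gamma$, so an integral curve of $Y$ either misses $\tilde\gamma$ or lies in it. A closed integral curve therefore projects either to a closed orbit of $X$ off $\gamma$, or to a nonzero multiple of a component of $\gamma$. By hypothesis, it cannot be contractible.

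Suppose $\ker\lambda$ is overtwisted. Choose smooth positive functions $g_n\to g$ in $C^1$. The Reeb fields of $g_n\lambda$ converge uniformly to $Y$, since a Reeb field depends continuously on the 1-jet of the form. By Theorem~\ref{thm:H}, they have contractible closed orbits $c_n$ whose periods are bounded by a constant $T$. After replacing $c_n$ by an iterate, we may assume its period lies in $[T,2T]$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a closed integral curve of $Y$ of positive period. The limit is homotopic to $c_n$ for large $n$, so it is contractible. This is a contradiction.
\end{proof}

\begin{ex}[the flat torus]
On $T^3$, the form $\cos t\,du+\sin t\,dv$ has Reeb field $\cos t\,\del_u+\sin t\,\del_v$, whose closed orbits all have infinite order. Their linearized return maps are nontrivial shears, so none is locally integrable. They come in continuous families, so the flow is not structurally stable. Thus neither branching theorem of \cite{EG99} applies, but Theorem~\ref{thm:general} gives a tight structure on every cover branched over such orbits.
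\end{ex}

\begin{remark}
When $X$ is Anosov, the lifted flow is pseudo-Anosov, as noted in \cite{EG99}. Chaidez and Pan \cite{CP25} have studied pseudo-Anosov Reeb flows and the tightness of the associated contact structures by means of contact homology. That case of Theorem~\ref{thm:general} should be compared with their work.
\end{remark}

\end{document}
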